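\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\myparagraph}[1]{\medskip\noindent{\textbf{\sffamily #1} \ }}
\newcommand{\ssm}{$d$-\textsc{Skew-Symmetric Multicut}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\No}{\textsc{No}}

\title{\bf Skew-Symmetric Multicuts via Partial Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \ssm{} we are given a skew-symmetric graph and a family of $d$-sets of vertices. We must delete at most $k$ conjugate pairs of arcs so that each set has a vertex that is not strongly connected to its conjugate. Ramanujan and Saurabh solved this problem in time $\bigoh((4d)^kk^4(\ell+m+n))$, where the graph has $n$ vertices and $m$ arcs and the family has length $\ell$.

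We give a short proof of their theorem. The algorithm searches for a partial truth assignment instead of a set of arcs. Each recursive call computes one maximum flow and one topological order, and then branches. The only result used without proof is that strongly connected components can be found in linear time. The proof replaces the factor $k^4$ by $k+1$, and a small addition removes this factor as well.
\end{abstract}

\section{Introduction}

A digraph is \emph{skew-symmetric} if its vertices and arcs come in conjugate pairs, in such a way that conjugation reverses the direction of every arc. The standard example is the implication graph of a 2-CNF formula. These graphs go back to Tutte~\cite{Tutte}, and Goldberg and Karzanov~\cite{GK} developed their flow theory. Ramanujan and Saurabh~\cite{RS} brought them into parameterized complexity through the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
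\ssm \hfill {\bf Parameter:} $k$\\
{\bf Input:} A skew-symmetric graph $D=(V,A)$ with conjugation $\sigma$, a family $\T$ of $d$-element subsets of $V$, where $d\ge1$, and an integer $k\ge 0$.\\
{\bf Question:} Can we delete a set $S=\sigma(S)$ of at most $2k$ arcs so that every $J\in\T$ contains a vertex $v$ whose strongly connected component does not contain $\sigma(v)$?
\end{minipage}}
\medskip

\noindent
A set $S=\sigma(S)$ with this separation property is a \emph{skew-symmetric multicut}. Throughout, $n=|V|$, $m=|A|$ and $\ell=d|\T|$. We prove the following theorem, which is Theorem~1 of~\cite{RS} with $k+1$ in place of $k^4$. (Comparisons and statement numbers refer to the arXiv version of~\cite{RS}.)

\begin{theorem}\label{thm:main}
Given an instance of \ssm, one can find a skew-symmetric multicut of size at most $2k$, or determine that there is none, in time $\bigoh((4d)^k(k+1)(\ell+m+n))$.
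\end{theorem}

Theorem~\ref{thm:fast} below removes the factor $k+1$, giving the bound stated in the abstract of~\cite{RS}. It also covers families given by an oracle.

\myparagraph{Overview of our algorithm.}
Think of the vertices as literals and of the arcs as implications. A vertex set containing no conjugate pair is then a partial assignment. We look for one that decides some variable of every $J\in\T$ and has few outgoing arcs, counted together with their conjugates.

Given the literals $L$ chosen so far, we extend $L$ to a partial assignment $Z$ that has the fewest outgoing arcs and is maximal with this property. This takes one run of the linear time 2-SAT algorithm on a residual graph. An exchange argument lets us commit to $Z$. We then branch in two ways on an arc from $Z$ to an undecided literal. If there is no such arc, we branch in $2d$ ways on an undecided set $J$. By maximality, every branch narrows the gap between the budget $2k$ and the size of the cut. The $2d$-way branching occurs only when this gap is even, so the search tree has at most $2^k(2d)^k$ leaves.

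Most of the work in~\cite{RS} goes into computing an \emph{$(L,k)$-component}, an analogue of $Z$ that must also be reachable from $L$. That computation uses an uncrossing lemma, a chain of minimum separators built by a modified breadth first search, and a recursive case analysis (Lemmas 3.2--3.4 there). It may return an irregular separator instead, which calls for a separate reduction rule. Partial assignments need not be reachable from anywhere, and Lemma~\ref{lem:extreme} below replaces all of these steps.

\myparagraph{Applications.}
The linear time algorithms of~\cite{RS} for \textsc{Almost 2-SAT}, \textsc{Odd Cycle Transversal} and the detection of deletion $q$-Horn backdoor sets are reductions to \ssm. Our algorithm can be substituted in each of them.

\myparagraph{Related results on cut problems.}
The two branching rules, the measure that controls them and the idea of the exchange argument come from~\cite{RS}. The closest other work is that of Iwata, Oka and Yoshida~\cite{IOY}. They solve \textsc{Almost 2-SAT}, a special case with $d=1$, in time $\bigoh(4^k(m+n))$ by a reduction to \textsc{Vertex Cover} above its LP value. They extract a maximal optimum of the relaxation from the strongly connected components of a residual graph, and they reuse flows between recursive calls. We borrow both ideas. Their method was extended to other half-integral relaxations in~\cite{IWY,IYY}. These papers do not treat the constraints imposed by $d$-sets, and we know of no proof of the theorem for general $d$ other than that of Ramanujan and Saurabh.

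The underlying tools are older. Lemma~\ref{lem:apt} is the argument of Aspvall, Plass and Tarjan~\cite{APT}. The description of minimum cuts as closed sets of a residual graph is due to Picard and Queyranne~\cite{PQ}, and the two have been combined in quadratic $0$--$1$ optimization~\cite{BJ,KR}. Lemma~\ref{lem:exchange} is a persistency statement in the tradition of~\cite{NT,HHS}. Our contribution is the reformulation that lets these tools act directly on the input graph for every $d$, together with the parity analysis of the search tree.

\myparagraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cuts} reformulates the problem and computes the set $Z$. Section~\ref{sec:algo} proves the exchange lemma and then describes and analyzes the algorithm. Section~\ref{sec:apps} records two consequences.

\section{Preliminaries}\label{sec:prelim}

\myparagraph{Digraphs.}
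Parallel arcs are allowed. For a digraph $H$ and a vertex set $Y$, let $\delta^+_H(Y)$ be the set of arcs that \emph{leave} $Y$, that is, have their tail in $Y$ and their head outside $Y$. We omit the subscript when $H=D$. The set $Y$ is \emph{closed} in $H$ if no arc leaves it. In linear time one can number the strongly connected components of a digraph in topological order~\cite{Tarjan}. This gives a map $\pi$ from the vertices to the integers such that $\pi(u)\le\pi(v)$ for every arc $(u,v)$, and $\pi(u)=\pi(v)$ exactly when $u$ and $v$ lie in the same component.

\myparagraph{Skew-symmetric graphs.}
We write $x'$ for $\sigma(x)$ and $X'$ for $\sigma(X)$. As in~\cite{RS}, the map $\sigma$ is an involution without fixed points on both $V$ and $A$, and the conjugate of an arc from $u$ to $v$ runs from $v'$ to $u'$. A set $X$ is \emph{regular} if $X\cap X'=\emptyset$ and \emph{self-conjugate} if $X=X'$. Self-conjugate sets have even size.

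For any digraph $H$ on $V$, let $H'$ be the digraph with an arc $(v',u')$ for each arc $(u,v)$ of $H$. Thus $D'=D$. Since $(v',u')$ leaves $Y$ exactly when $(u,v)$ leaves $V\setminus Y'$, we have
\begin{equation}\label{eq:mirror}
|\delta^+_{H'}(Y)|=|\delta^+_H(V\setminus Y')| \qquad\text{for all } Y\subseteq V.
\end{equation}

\section{Skew-symmetric graphs, assignments and cuts}\label{sec:cuts}

\subsection{Multicuts as partial assignments}

\begin{lemma}[\cite{APT}]\label{lem:apt}
In a skew-symmetric graph one can find, in linear time, a closed regular set $Z$ such that every vertex outside $Z\cup Z'$ is in the same strongly connected component as its conjugate.
\end{lemma}

\begin{proof}
Take $\pi$ as above and put $Z=\{v:\pi(v)>\pi(v')\}$. This set is regular, and $\pi(v)=\pi(v')$ for $v\notin Z\cup Z'$. If $(u,v)$ is an arc with $u\in Z$, then $(v',u')$ is also an arc. Hence $\pi(v)\ge\pi(u)>\pi(u')\ge\pi(v')$, and so $v\in Z$.
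\end{proof}

\begin{definition}
For a regular set $Y\subseteq V$, let $S(Y)=\delta^+(Y)\cup\delta^+(Y)'$. We say that $Y$ \emph{covers} $\T$ if $Y\cup Y'$ meets every $J\in\T$.
\end{definition}

\begin{lemma}\label{lem:reform}
If a regular set $Y$ covers $\T$, then $S(Y)$ is a skew-symmetric multicut. Every skew-symmetric multicut contains a set $S(Y)$ of this kind.
\end{lemma}

\begin{proof}
The set $S(Y)$ is self-conjugate, and in $D\setminus S(Y)$ no vertex $v\in Y$ can reach $v'\notin Y$. This proves the first statement. Given a skew-symmetric multicut $S$, let $Y$ be the set that Lemma~\ref{lem:apt} finds in $D\setminus S$. Then $Y$ covers $\T$. Also $\delta^+(Y)\subseteq S=S'$, so $S(Y)\subseteq S$.
\end{proof}

\subsection{Extreme sets}

\begin{definition}
For a regular set $L\subseteq V$, let $\lambda_D(L)$ be the minimum of $|\delta^+(Y)|$ over all regular sets $Y\supseteq L$. A regular set $Z\supseteq L$ is \emph{extreme for $L$} if $|\delta^+(Z)|=\lambda_D(L)$ and
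\begin{equation}\label{eq:extreme}
|\delta^+(Y)|>|\delta^+(Z)| \qquad\text{for every regular } Y\supsetneq Z.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:extreme}
Given a regular set $L$, in time $\bigoh((k+1)(m+n))$ one can either determine that $\lambda_D(L)>2k$, or find a set $Z$ that is extreme for $L$ and has $|\delta^+(Z)|\le 2k$.
\end{lemma}

\begin{proof}
Call $Y$ an \emph{$L$-cut} if $L\subseteq Y\subseteq V\setminus L'$. Every regular superset of $L$ is an $L$-cut, and if $Y$ is an $L$-cut then so is $V\setminus Y'$. Following Ford and Fulkerson~\cite{FF}, we maintain a digraph $H$ on $V$ and an integer $p$ such that
\begin{equation}\label{eq:residual}
|\delta^+(Y)|=p+|\delta^+_H(Y)| \qquad\text{for every $L$-cut } Y.
\end{equation}
Start with $H=D$ and $p=0$. While $p\le 2k$ and $H$ has a path from $L$ to $L'$, reverse the arcs of this path and increase $p$ by one. The path leaves each $L$-cut exactly once more than it enters it, so \eqref{eq:residual} is preserved. If we reach $p>2k$, then $\lambda_D(L)>2k$ and we stop.

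Otherwise, the vertices reachable from $L$ in $H$ form an $L$-cut $R$ with $|\delta^+(R)|=p$. Let $G$ be the skew-symmetric graph consisting of the arcs of $H$, the arcs of $H'$, and two parallel arcs $(v',v)$ for each $v\in L$. No arc of the last kind leaves an $L$-cut. For any $L$-cut $Y$, equations \eqref{eq:mirror} and \eqref{eq:residual} give
\[
|\delta^+_{H'}(Y)|=|\delta^+_H(V\setminus Y')|=|\delta^+(V\setminus Y')|-p=|\delta^+(Y)|-p .
\]
Together with \eqref{eq:residual}, this yields
\begin{equation}\label{eq:sym}
|\delta^+(Y)|=p+\tfrac12|\delta^+_G(Y)| \qquad\text{for every $L$-cut } Y.
\end{equation}
In particular, $R$ is closed in $G$.

Let $Z$ be the set that Lemma~\ref{lem:apt} finds in $G$, and let $v\in L$. The closed set $R$ contains $v$ but not $v'$, so one of $v,v'$ lies in $Z$. Since $Z$ is closed and $(v',v)$ is an arc, $v\in Z$ in either case. Thus $L\subseteq Z$, and \eqref{eq:sym} gives $|\delta^+(Z)|=p=\lambda_D(L)$.

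Finally, let $Y\supsetneq Z$ be regular and take $w\in Y\setminus Z$. Then $w'\notin Y$, so $w\notin Z\cup Z'$, and therefore $G$ has a path from $w$ to $w'$. Hence $Y$ is not closed in $G$, and $|\delta^+(Y)|>p$ by \eqref{eq:sym}. The whole computation consists of $\bigoh(k+1)$ linear time steps.
\end{proof}

\section{Algorithm for \ssm}\label{sec:algo}

Fix $\T$. A \emph{solution} of a triple $(D,k,L)$, where $L$ is regular, is a regular set $Y\supseteq L$ that covers $\T$ and satisfies $|S(Y)|\le 2k$. By Lemma~\ref{lem:reform}, it suffices to find a solution $Y$ of $(D,k,\emptyset)$, if one exists, and to output $S(Y)$. We first show that we may commit to an extreme set.

\begin{lemma}\label{lem:exchange}
Let $Z$ be extreme for $L$. If $Y$ is a solution of $(D,k,L)$, then so is $\widehat Y=Z\cup(Y\setminus Z')$.
\end{lemma}

\begin{proof}
The set $\widehat Y$ arises from $Y$ by overwriting it with $Z$ on $Z\cup Z'$. It is regular, contains $L$ and covers $\T$. It remains to show that $|S(\widehat Y)|\le|S(Y)|$.

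Let $P$ be the set of arcs from $Z\setminus Y$ to $V\setminus Z$, and let $Q$ be the set of arcs from $Z\cap Y$ to $Z\setminus Y$. Since $Z\cap Y$ is a regular superset of $L$,
\[
|P|-|Q|=|\delta^+(Z)|-|\delta^+(Z\cap Y)|\le 0 .
\]
The arcs of $Q$ leave $Y$ and have both ends in $Z$, while those of $Q'$ have both ends in $Z'$. So $Q\cup Q'$ consists of $2|Q|$ arcs that belong to $S(Y)$ but not to $S(\widehat Y)$.

Now consider an arc $a=(u,v)$ that leaves $\widehat Y$ but not $Y$. If $u\notin Y$, then $u\in Z\setminus Y$ and $v\notin Z$, so $a\in P$. If $u\in Y$, then $v\in Y\setminus\widehat Y\subseteq Y\cap Z'$, so $v'\in Z\setminus Y$. Moreover $u'\notin Z$, because $u\in\widehat Y$. Thus $a'\in P$. It follows that $S(\widehat Y)\setminus S(Y)\subseteq P\cup P'$, and hence
\[
|S(\widehat Y)|\le|S(Y)|-2|Q|+2|P|\le|S(Y)|. \qedhere
\]
\end{proof}

\noindent{\bf Description of the algorithm.}
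On input $(D,k,L)$, the algorithm returns a solution or \No.

\begin{enumerate}
\item Apply Lemma~\ref{lem:extreme}. If $\lambda_D(L)>2k$, return \No. Otherwise let $Z$ be the extreme set found.
\item If $\delta^+(Z)$ is self-conjugate and $Z$ covers $\T$, return $Z$.
\item If $|\delta^+(Z)|=2k$, return \No.
\item If $\delta^+(Z)$ is not self-conjugate, choose $a=(z,w)\in\delta^+(Z)$ with $a'\notin\delta^+(Z)$. Recurse on
\[
(D,k,Z\cup\{w\}) \qquad\text{and}\qquad (D\setminus\{a,a'\},k-1,Z).
\]
\item Otherwise, choose $J\in\T$ disjoint from $Z\cup Z'$. Recurse on $(D,k,Z\cup\{v\})$ for every $v\in J\cup J'$.
\end{enumerate}
Steps 4 and 5 return a solution found by any of their recursive calls, and \No{} if there is none. In Step 4 we have $w'\notin Z$, since otherwise $a'=(w',z')$ would leave $Z$. So in both steps the vertex added to $Z$ lies outside $Z\cup Z'$, and the enlarged set is regular.

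\medskip\noindent{\bf Correctness.}
Define the \emph{slack} of a call to be $\mu=2k-\lambda_D(L)$. Only calls with $\mu\ge1$ get past Step 3.

\emph{Every recursive call has slack at most $\mu-1$.} When a vertex is added to $Z$, this is immediate from \eqref{eq:extreme}. When $a$ and $a'$ are deleted, $\delta^+(Z)$ loses exactly one arc. Every regular $Y\supsetneq Z$ had at least $\lambda_D(L)+1$ outgoing arcs and loses at most two. So $\lambda$ falls by at most one, while $2k$ falls by two. In particular, the algorithm terminates.

\emph{Every set returned is a solution.} In Step 2 we have $S(Z)=\delta^+(Z)$, which has at most $2k$ arcs. A solution of a recursive call also solves the current call, because restoring $a$ and $a'$ adds at most these two arcs to $S(Y)$.

\emph{If a solution exists, one is returned.} Let $Y$ be a solution. Since $\delta^+(Y)\subseteq S(Y)$, Step 1 does not return \No. By Lemma~\ref{lem:exchange} we may assume that $Y\supseteq Z$. If $|\delta^+(Z)|=2k$, then $|\delta^+(Y)|\le|S(Y)|\le|\delta^+(Z)|$. By \eqref{eq:extreme} this forces $Y=Z$ and $S(Z)=\delta^+(Z)$, so Step 2 returns $Z$. Thus Step 3 does not return \No{} either. In Step 4, if $w\in Y$ then $Y$ solves the first call. If $w\notin Y$, then $a,a'\in S(Y)$ and $Y$ solves the second. In Step 5, $Y$ covers $\T$, so it contains some $v\in J\cup J'$ and solves the corresponding call. The claim follows by induction on the slack.

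\medskip\noindent{\bf Running time.}
If a call reaches Step 5, then $\delta^+(Z)$ is self-conjugate, so its size is even and so is $\mu$. A call of slack $\mu\ge1$ therefore has at most $b_\mu$ children, where
\[
b_\mu=2 \ \text{ for odd } \mu, \qquad b_\mu=2d \ \text{ for even } \mu .
\]
Put $B_\mu=b_1b_2\cdots b_\mu$ and $B_0=1$. By induction, the search tree of a call with slack at most $\mu$ has at most $B_\mu$ leaves. The initial call has slack $2k$, and $B_{2k}=(4d)^k$. Every internal node has at least two children, so there are fewer than $2(4d)^k$ calls. Each call, including the construction of its input, takes time $\bigoh((k+1)(m+n)+\ell)$. This proves Theorem~\ref{thm:main}.\qed

\bigskip
The rest of this section is not needed for Theorem~\ref{thm:main}. Theorem~2 of~\cite{RS} allows $\T$ to be given by a \emph{violation oracle}. Given a self-conjugate arc set $S$, the oracle either confirms that $S$ is a skew-symmetric multicut, or returns a set $J\in\T$ in which every vertex is strongly connected to its conjugate in $D\setminus S$.

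\begin{theorem}\label{thm:fast}
\ssm{} can be solved in time $\bigoh((4d)^k(\ell+m+n))$. The same bound holds if $\T$ is given by a violation oracle and $\ell$ denotes the time for one query.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:extreme} may start from any pair $(H,p)$ that satisfies \eqref{eq:residual}. We let each child start from the final pair of its parent. This pair remains valid when $L$ grows. When $a=(z,w)$ and $a'$ are deleted, we add the arcs $(w,z')$ and $(z,w')$ to $H$ and lower $p$ by two. This preserves \eqref{eq:residual}, because exactly one of $a$ and $(w,z')$ leaves any given $Z$-cut, and so does exactly one of $a'$ and $(z,w')$. The graph $H$ never has more than $2m$ arcs.

In both cases the child starts with $2k-p$ equal to the slack $\mu$ of its parent. It therefore reverses at most $\mu+1$ paths, and takes time at most $(\mu+1)N$ for some $N=\bigoh(\ell+m+n)$. So the time spent below a call of slack at most $\mu$ is at most $t_\mu$, where $t_0=0$ and $t_\mu=b_\mu((\mu+1)N+t_{\mu-1})$. Since $B_{\mu-1}\ge2^{\mu-1}$,
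\[
\frac{t_{2k}}{B_{2k}}=N\sum_{\mu=1}^{2k}\frac{\mu+1}{B_{\mu-1}}\le N\sum_{\mu\ge1}\frac{\mu+1}{2^{\mu-1}}=6N .
\]
The initial call itself takes time $\bigoh(N)$, which proves the first statement.

With an oracle, change Step 2 as follows. If $\delta^+(Z)$ is self-conjugate, query the set $S$ consisting of $\delta^+(Z)$ and all arcs deleted on the way to the current call. Its size is within the original budget, so if it is a skew-symmetric multicut we output it and halt. Otherwise the oracle returns a set $J$. This set is disjoint from $Z\cup Z'$, because $Z$ is regular and is closed once $S$ is deleted. So $Z$ does not cover $\T$, and $J$ is a legal choice in Step 5. Until it halts, the modified algorithm thus follows a run of the original one, and its answer \No{} is also correct.
\end{proof}

\section{Applications}\label{sec:apps}

We use the reductions of~\cite[Section 5]{RS} as they stand. Here $|F|$ is the length of a formula $F$.

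\myparagraph{\textsc{Almost 2-SAT}.}
The reduction takes $D$ to be the implication graph of $F$, and $\T$ to contain one singleton for each variable. Theorem~\ref{thm:fast} with $d=1$ then finds an assignment that falsifies at most $k$ clauses, if one exists, in time $\bigoh(4^k|F|)$. This matches the bound of~\cite{IOY}.

\myparagraph{\textsc{Deletion $q$-Horn Backdoor Set Detection}.}
For $k\ge1$, the reduction produces an instance with $d=3$, a graph of size $\bigoh(k|F|)$ and a linear time violation oracle. Theorem~\ref{thm:fast} gives the running time $\bigoh(12^kk|F|)$, in place of $\bigoh(12^kk^5|F|)$.

\section{Conclusions}

Once \ssm{} is phrased in terms of partial assignments, its linear time algorithm needs only a residual graph, the 2-SAT algorithm and one exchange inequality. We have not improved the base $4d$ of the exponential. It would be interesting to know whether an equally short argument can do so while keeping the running time linear in the input size.

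\end{document}
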